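\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\conv}{\mathop{\mathrm{conv}}}

\title{A Short Proof that the 4-Dimensional Peabody Has Constant Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the balls from which the $4$-dimensional peabody is built are parametrized by a single hyperboloid in $\R^5$. Constant width then follows from one quadratic identity and the intermediate value theorem, by an argument that works in every dimension.
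\end{abstract}

\section{Introduction}

In \cite{AMO23}, Arelio, Montejano and Oliveros introduced the peabodies, $3$-dimensional bodies of constant width bounded by spherical caps and by envelopes of balls centered on focal conics. In \cite{AMO24} they carried the construction to dimension $4$. They bend the edges of a regular $4$-simplex into arcs of ellipses and its triangles into pieces of hyperboloids, place a Steiner chain of balls on each of these twenty faces, and join the resulting envelopes and five spherical caps into a set $\Theta$. Their main result \cite[Theorem 7.4]{AMO24} is that $\Theta$ bounds a body of constant width. This body contains the simplex, has the same symmetry group, and is smooth away from the five vertices.

The proof in \cite{AMO24}, which is the only one we know, works piece by piece. It checks by computing points and tangents that the ellipses lie on the hyperboloids, and then that neighboring envelopes fit together. It bounds the diameter of $\Theta$ by studying connected components of a space of lines, and it concludes with a characterization of constant width by binormals.

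Our aim is to prove the same theorem without any of these steps. Think of $\R^4$ as a hyperplane of $\R^5$, with the vertices of the simplex on the five coordinate axes, and record a ball of $\R^4$ by the point that lies above its center at a height equal to its radius. The twenty Steiner chains then become sections of \emph{one} hyperboloid by coordinate subspaces. If two points $a,b$ of this hyperboloid record balls with centers $c,c'$ and radii $r,r'$, and $d$ is the edge length of the simplex, then
\[(d-r-r')^2-|c-c'|^2=2\langle a,b\rangle .\]
In the positive orthant the right-hand side is nonnegative, and this bounds the diameter. It vanishes for the positive and negative parts of a vector, and this provides a diameter in every direction. The dimension plays no role, so we obtain a peabody in $\R^n$ for every $n\geq2$.

Several ideas used here come from elsewhere. The case of our identity in which the two balls belong to dual faces is \cite[Lemma 4.4]{AMO24}, and the way we pass from two such balls to a diameter is that of \cite{AMO23,AMO24}. Recording spheres as points one dimension higher is the classical cyclographic model of Laguerre geometry; see \cite{C}. Splitting a vector into its positive and negative parts in order to obtain constant width is due to Arman, Bondarenko, Nazarov, Prymak and Radchenko \cite{ABNPR}. In \cite{ABPR} their body is projected along the diagonal of the orthant, which gives bodies of constant width with the symmetries of the simplex in all dimensions. That family differs from ours, since its $3$-dimensional member has singular points along six elliptic arcs \cite{MRR,MR}. No result of these papers is needed in our proofs.

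The plan is the following. Section \ref{sec:theta} recalls the definition of $\Theta$. Section \ref{sec:hyperboloid} introduces the hyperboloid and proves the identity, and Section \ref{sec:width} deduces that the convex hull of the corresponding balls has constant width. It then remains only to recognize this body in dimension $4$. We recover the focal quadrics and their Steiner chains in Section \ref{sec:focal}, and the set $\Theta$ in Section \ref{sec:wedges}.

\section{The 4-Dimensional Peabody}\label{sec:theta}

This section contains only definitions, taken from \cite[Sections 3--6]{AMO24}. In $\R^4$, with coordinates $(x,y,z,w)$, consider the ellipse and the sheet of a hyperboloid of revolution given by
\[E\colon\ x^2+3z^2=\tfrac32,\quad y=w=0,\qquad\qquad \HH\colon\ x^2-2y^2-2w^2=1,\quad z=0,\quad x>0.\]
The point $f_e=(1,0,0,0)$ is a focus of $E$, and $f_h=(\sqrt{3/2},0,0,0)$ is a focus of $\HH$. Put
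\[d=\frac{\sqrt5-\sqrt2}{3},\qquad x_0=\frac{2\sqrt{10}-1}{3\sqrt3},\qquad x_1=\frac{\sqrt{10}+1}{2\sqrt3}.\]
(In \cite{AMO24}, $x_0$ and $x_1$ are given by their squares, and $d$ is called $2z_1$.) Since $x_1-x_0=\sqrt{5/12}\,d$, the points
\[p_1,p_2=\Big(x_1,0,\pm\frac d2,0\Big),\qquad p_3=\Big(x_0,\frac d{\sqrt3},0,0\Big),\qquad p_4,p_5=\Big(x_0,-\frac d{2\sqrt3},0,\mp\frac d2\Big)\]
are the vertices of a regular simplex $\Delta^4$ of edge length $d$. Its barycenter is $g=(\sqrt{6/5},0,0,0)$, and
\begin{equation}\label{offsets}
x_1-\sqrt{6/5}=\sqrt{3/20}\;d,\qquad\qquad x_0-\sqrt{6/5}=-d/\sqrt{15}.
\end{equation}

Let $C_I$ be the convex cone with apex $g$ generated by the vertices $p_i$, $i\in I$. The two model faces of the \emph{focal $2$-skeleton} are
\[E_{12}=E\cap C_{12}\qquad\text{and}\qquad \HH_{345}=\HH\cap C_{345}.\]
Thus $E_{12}$ is the arc of $E$ from $p_1$ to $p_2$ through $f_h$, and $\HH_{345}$ is the curved triangle cut out of $\HH$ by the planes $gp_3p_4$, $gp_4p_5$ and $gp_3p_5$. The balls of the \emph{Steiner chains} are centered at the points $\y\in E_{12}$ and $\x\in\HH_{345}$, and have radii
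\begin{equation}\label{steiner}
R_{\y}=|p_1-f_e|-|\y-f_e|,\qquad\qquad \mathcal R_{\x}=|p_3-f_h|-|\x-f_h|.
\end{equation}
Prolonging the segment $\x\y$ by these radii gives the points
\[\phi_1(\x,\y)=\x+\mathcal R_{\x}\frac{\x-\y}{|\x-\y|},\qquad\qquad \phi_2(\x,\y)=\y+R_{\y}\frac{\y-\x}{|\y-\x|}.\]

The model \emph{wedge-submanifolds} are $(345)=\phi_1(\HH_{345}\times E_{12})$ and $(12)=\phi_2(\HH_{345}\times E_{12})$, and we also write $(345)_1=\phi_1(\HH_{345}\times\{p_1\})$. The symmetries of $\Delta^4$ carry these to sets $(ijk)$, $(ij)$ and $(ijk)_l$. The four triangles $(345)_1$, $(245)_1$, $(235)_1$, $(234)_1$ divide the $3$-sphere $\mathbb S_1$ of center $p_1$ and radius $d$ into two regions. The \emph{cap} $(2345)$ is the closure of the region that lies in the Reuleaux simplex $\mathbb T$, the intersection of the five balls of radius $d$ centered at the vertices. The other four caps are obtained by symmetry, and $(i)=\{p_i\}$. Finally,
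\[\Theta=\bigcup_{1\leq|I|\leq4}(I),\qquad I\subset\{1,\dots,5\}.\]
We do not assume that these pieces are well defined; this will come out of the proof of Theorem \ref{main}.

\section{A Hyperboloid of Balls}\label{sec:hyperboloid}

In this section and the next, $n\geq2$ and $d>0$ are arbitrary. Let $e_1,\dots,e_{n+1}$ be the standard basis of $\R^{n+1}$, and put
\[p_i=\frac d{\sqrt2}\,e_i,\qquad \nu=\frac{(1,\dots,1)}{\sqrt{n+1}},\qquad h=\frac{d}{\sqrt{2(n+1)}}.\]
The $p_i$ are the vertices of a regular simplex $\Delta^n$ of edge length $d$ in the hyperplane $V=\{a\mid\langle a,\nu\rangle=h\}$. Every $a\in\R^{n+1}$ can be written as
\[a=c(a)+r(a)\,\nu,\qquad\text{where}\quad c(a)\in V\quad\text{and}\quad r(a)=\langle a,\nu\rangle-h.\]
Denote by $\R^{n+1}_+$ the set of vectors with nonnegative coordinates, and define
\begin{equation}\label{Q}
Q=\big\{a\in\R^{n+1}_+\ \big|\ \sqrt2\,|a|=d-2r(a)\big\}.
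\end{equation}
This is a piece of a hyperboloid of revolution with a focus at the origin. Equivalently, $Q$ is given in $\R^{n+1}_+$ by
\[N(a)=d+2h,\qquad\text{where}\quad N(a)=\sqrt2\,|a|+2\langle a,\nu\rangle.\]
On the orthant, $N$ is continuous, positively homogeneous, and positive except at the origin. Hence each ray of the orthant meets $Q$ exactly once, and radial projection is a homeomorphism from $\Delta^n$ onto $Q$. It fixes the vertices $p_i$. It takes the face with vertices $p_i$, $i\in I$, onto
\[Q_I=\{a\in Q\mid a_j=0\text{ for all }j\notin I\}.\]

\begin{lemma}\label{radius}
If $a\in Q$, then $0\leq r(a)<d/2$. Moreover, $r(a)=0$ only if $a$ is one of the vertices $p_i$.
\end{lemma}

\begin{proof}
The upper bound holds because $|a|>0$. For the lower bound, note that $\sum a_i\geq|a|$, with equality only on the coordinate axes. Therefore
\[r(a)=\frac{\sum a_i}{\sqrt{n+1}}-h\ \geq\ \frac{|a|}{\sqrt{n+1}}-h=-\frac{2r(a)}{\sqrt{2(n+1)}}.\]
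This gives $r(a)\geq0$, and $r(a)>0$ unless $a$ lies on an axis.
\end{proof}

For $a\in Q$, let $B_a$ be the closed ball of $V$ with center $c(a)$ and radius $r(a)$. We call two points $a,b\in Q$ \emph{opposite} if $\langle a,b\rangle=0$. Since their coordinates are nonnegative, this means that their supports are disjoint.

\begin{lemma}\label{key}
For all $a,b\in Q$,
\[|c(a)-c(b)|+r(a)+r(b)\leq d,\]
with equality if and only if $a$ and $b$ are opposite.
\end{lemma}

\begin{proof}
Write $r=r(a)$ and $r'=r(b)$. By Pythagoras' theorem and \eqref{Q},
\begin{align*}
|c(a)-c(b)|^2&=|a-b|^2-(r-r')^2\\
&=\tfrac12(d-2r)^2+\tfrac12(d-2r')^2-2\langle a,b\rangle-(r-r')^2\\
&=(d-r-r')^2-2\langle a,b\rangle.
\end{align*}
The lemma follows because $\langle a,b\rangle\geq0$ and $d-r-r'>0$.
\end{proof}

\section{Opposite Balls and Constant Width}\label{sec:width}

If $a$ and $b$ are opposite, then $|c(a)-c(b)|=d-r(a)-r(b)>0$, so we may define
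\[u(a,b)=\frac{c(a)-c(b)}{|c(a)-c(b)|}\qquad\text{and}\qquad \phi(a,b)=c(a)+r(a)\,u(a,b)\in B_a.\]
By the equality case of Lemma \ref{key},
\begin{equation}\label{chord}
\phi(a,b)-\phi(b,a)=d\,u(a,b).
\end{equation}
We now show that these chords point in all directions.

\begin{lemma}\label{directions}
For every unit vector $u$ parallel to $V$ there is exactly one opposite pair $(a,b)$ with $u(a,b)=u$.
\end{lemma}

\begin{proof}
For $v\in\R^{n+1}$, let $v^+$ and $v^-$ be the vectors with coordinates $\max(v_i,0)$ and $\max(-v_i,0)$. Then $v=v^+-v^-$, and this is the only way to write $v$ as a difference of nonnegative vectors with disjoint supports.

The vector $c(a)-c(b)$ is the orthogonal projection of $a-b$ onto $\nu^\perp$. So it is a positive multiple of $u$ exactly when $a-b=\lambda(u+t\nu)$ for some $\lambda>0$ and $t\in\R$. The pairs we seek are therefore the pairs
\[a=\lambda(u+t\nu)^+,\qquad b=\lambda(u+t\nu)^-\]
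that satisfy $N(a)=N(b)=d+2h$. Consider
\[F(t)=N\big((u+t\nu)^+\big)-N\big((u+t\nu)^-\big)=\sqrt2\,\Big(|(u+t\nu)^+|-|(u+t\nu)^-|\Big)+2t.\]
The expression in large parentheses is continuous and nondecreasing in $t$, so $F$ has exactly one zero. At this zero the common value of $N$ is positive, because $u+t\nu\neq0$. Hence exactly one $\lambda>0$ scales it to $d+2h$.
\end{proof}

A boundary point of a convex body is called \emph{smooth} if the body has only one support hyperplane there.

\begin{theorem}\label{general}
The set $K=\conv\big(\bigcup_{a\in Q}B_a\big)$ is a body of constant width $d$ in $V$ that contains $\Delta^n$, and
\begin{equation}\label{boundary}
\partial K=\{\phi(a,b)\mid a,b\in Q\text{ are opposite}\}.
\end{equation}
The non-smooth points of $\partial K$ are exactly the vertices of $\Delta^n$, and $K$ has the same symmetry group as $\Delta^n$.
\end{theorem}

\begin{proof}
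The set $K$ is compact and convex, and it contains $\Delta^n$ because $B_{p_i}=\{p_i\}$. By Lemma \ref{key} and the triangle inequality, the union of the balls $B_a$ has diameter at most $d$, and hence so does $K$. By Lemma \ref{directions} and \eqref{chord}, $K$ has a chord of length $d$ in every direction. Thus $K$ has constant width $d$.

Let $(a,b)$ be an opposite pair and let $u=u(a,b)$. If $q\in K$ satisfies $\langle q,u\rangle\geq\langle\phi(a,b),u\rangle$, then
\[\langle q-\phi(b,a),u\rangle\geq d\geq|q-\phi(b,a)|,\]
which forces $q=\phi(b,a)+du=\phi(a,b)$. So $\phi(a,b)$ is the unique point of $K$ with outer normal $u$. Every boundary point has an outer unit normal, and by Lemma \ref{directions} this normal is some $u(a,b)$. This proves \eqref{boundary}.

If $\phi(a,b)$ is not a vertex, then $r(a)>0$ by Lemma \ref{radius}. A support hyperplane of $K$ at $\phi(a,b)$ must then be the tangent hyperplane of the ball $B_a\subset K$, so the point is smooth. On the other hand, $K$ has the $n$ linearly independent outer normals $p_i-p_j$, $j\neq i$, at the vertex $p_i$, because the edges of $\Delta^n$ are diameters of $K$.

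Finally, the symmetries of $\Delta^n$ are induced by the permutations of the coordinates. These preserve $Q$ and $r$ and commute with $c$, so they preserve $K$. Conversely, a symmetry of $K$ permutes its non-smooth points, and is therefore a symmetry of $\Delta^n$.
\end{proof}

\section{Recovering the Focal Quadrics and the Steiner Chains}\label{sec:focal}

From now on $n=4$ and $d=(\sqrt5-\sqrt2)/3$. We identify $V$ with the space $\R^4$ of Section \ref{sec:theta} by the isometry that matches the vertices $p_1,\dots,p_5$. Note that $c(0)=g$, $h=d/\sqrt{10}$ and $d+2h=1/\sqrt5$.

\begin{lemma}\label{faces}
The map $c$ sends $Q_{12}$ onto $E_{12}$ and $Q_{345}$ onto $\HH_{345}$. In both cases $r(a)$ is the radius \eqref{steiner} of the ball of the Steiner chain centered at $c(a)$.
\end{lemma}

\begin{proof}
For $a\in\R^5$ write $c(a)=(x,y,z,w)$, $\xi=x-\sqrt{6/5}$ and $\rho=\langle a,\nu\rangle$. Then $(\xi,y,z,w,\rho)$ are orthonormal linear coordinates on $\R^5$. On $Q$ we have $\sqrt2\,|a|=1/\sqrt5-2\rho$, and squaring gives
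\begin{equation}\label{squared}
\xi^2+y^2+z^2+w^2=\rho^2-\frac{2\rho}{\sqrt5}+\frac1{10}.
\end{equation}
All the vertices have $\rho=h$. By \eqref{offsets}, the linear equations $y=w=0$, $\rho=\sqrt{2/3}\,\xi$ hold at $p_1$ and $p_2$, and hence on $Q_{12}$. Likewise, $z=0$, $\rho=-\sqrt{3/2}\,\xi$ hold at $p_3,p_4,p_5$, and hence on $Q_{345}$. Substituting into \eqref{squared}, we obtain
\begin{align*}
\text{on }Q_{12}\colon&\qquad 3z^2=\tfrac3{10}-\xi^2-2\sqrt{6/5}\,\xi=\tfrac32-x^2,\\
\text{on }Q_{345}\colon&\qquad 2y^2+2w^2=\tfrac15+\xi^2+2\sqrt{6/5}\,\xi=x^2-1.
\end{align*}
Thus $c(Q_{12})\subset E$. Also $c(Q_{345})\subset\HH$, since this set is connected and contains $p_3$, where $x>0$.

Let $I$ be $\{1,2\}$ or $\{3,4,5\}$. The affine map $c$ takes the rays of the cone spanned by the vectors $p_i$, $i\in I$, onto the rays of $C_I$ issuing from $g$. So $c(Q_I)$ lies in $C_I$ and meets each of these rays. Since $1<\frac65<\frac32$, the point $g$ is in the relative interior of the convex regions bounded by $E$ and by $\HH$. A ray from $g$ therefore meets each of them at most once. It follows that $c(Q_{12})=E\cap C_{12}$ and $c(Q_{345})=\HH\cap C_{345}$.

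As for the radii, $r=\rho-h$ equals $\sqrt{2/3}\,(x-x_1)$ on $Q_{12}$ and $\sqrt{3/2}\,(x_0-x)$ on $Q_{345}$. These are the values \eqref{steiner}, because the distance to $f_e$ is $\sqrt{3/2}-\sqrt{2/3}\,x$ along $E$, and the distance to $f_h$ is $\sqrt{3/2}\,x-1$ along $\HH$.
\end{proof}

By symmetry, the whole focal $2$-skeleton is the image under $c$ of the $2$-skeleton of $Q$. In particular, the facts that the elliptic arc $E_{45}$ lies on $\HH_{345}$ and that the two Steiner chains agree along it \cite[Lemmas 5.3 and 6.2]{AMO24} both reduce to the inclusion $Q_{45}\subset Q_{345}$.

\section{The Wedge-Submanifolds and the Boundary}\label{sec:wedges}

It remains to sort the points of \eqref{boundary} into the pieces of $\Theta$. To recognize the caps we use two classical facts \cite[Section 2.B]{Ha}. The complement of a topological $2$-sphere in a $3$-sphere has exactly two components (the Jordan--Brouwer theorem). A continuous injection of an open subset of $\R^3$ into a $3$-sphere has open image (invariance of domain).

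\begin{theorem}\label{main}
The set $\Theta$ is the boundary of a $4$-dimensional body of constant width $d$. This body contains $\Delta^4$, has the same symmetry group as $\Delta^4$, and is smooth at all boundary points other than the five vertices.
\end{theorem}

\begin{proof}
By Theorem \ref{general}, it suffices to show that $\Theta=\partial K$. A pair is opposite exactly when it belongs to $Q_I\times Q_{I^c}$ for some nonempty proper subset $I$ of $\{1,\dots,5\}$. So by \eqref{boundary},
\[\partial K=\bigcup_{1\leq|I|\leq4}W_I,\qquad\text{where}\quad W_I=\phi(Q_I\times Q_{I^c}).\]
The symmetries of $\Delta^4$ permute the sets $W_I$ as they permute the indices. It is thus enough to prove $W_I=(I)$ for one set $I$ of each size.

Clearly $W_1=\{p_1\}$. Let $a\in Q_{345}$ and $b\in Q_{12}$, and put $\x=c(a)$ and $\y=c(b)$. Lemma \ref{faces} gives $\phi(a,b)=\phi_1(\x,\y)$ and $\phi(b,a)=\phi_2(\x,\y)$, and shows that $(\x,\y)$ ranges over all of $\HH_{345}\times E_{12}$. Hence $W_{345}=(345)$, $W_{12}=(12)$ and $\phi(Q_{345}\times\{p_1\})=(345)_1$.

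Finally, $W_{2345}$ is the image of the topological tetrahedron $Q_{2345}$ under the continuous map
\[a\longmapsto\phi(a,p_1)=p_1+d\,u(a,p_1)\in\mathbb S_1,\]
where we have used \eqref{chord}. This map is injective by Lemma \ref{directions}. It takes the boundary of the tetrahedron onto
\[\Sigma=(345)_1\cup(245)_1\cup(235)_1\cup(234)_1,\]
which is therefore a topological $2$-sphere. The image of the interior is connected, open by invariance of domain, and closed in $\mathbb S_1\setminus\Sigma$ because $W_{2345}$ is compact. So it is one of the two components of $\mathbb S_1\setminus\Sigma$, and its closure is $W_{2345}$. We have $W_{2345}\subset K\subset\mathbb T$, since $K$ has diameter $d$ and contains the vertices. The other component does not lie in $\mathbb T$, as it contains the point $2p_1-p_2\notin\mathbb T$. Therefore $W_{2345}=(2345)$.
\end{proof}

\begin{remark}
The computation in Lemma \ref{faces} also explains the shape of the quadrics. For general $n$ and $|I|=k$, with $2\leq k\leq n$, let $\xi$ be the coordinate along the line from the barycenter of $\Delta^n$ to that of the face $I$. On $Q_I$ we have $\rho=\sqrt{k/(n+1-k)}\,\xi$, and so $c(Q_I)$ lies on a quadric of revolution of eccentricity $\sqrt{k/(n+1-k)}$. For $n=4$ and $k=2,3$ these are the eccentricities $\sqrt{2/3}$ and $\sqrt{3/2}$ of $E$ and $\HH$. For $n=3$ and $k=2$ we get parabolas, as in the tetrahedrally symmetric body of Roberts studied in \cite[Section 5]{AMO23}.
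\end{remark}

\end{document}
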